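\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[A short proof of the diploid coalescent limit]
{A short proof of the coalescent limit for diploid exchangeable population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkner, Liu and Sturm (2018) showed that gene genealogies in a diploid
Cannings model converge to a $\Xi$-coalescent under a condition on the total
offspring numbers of the individuals. We give a short, self-contained proof of
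their theorem in its full generality. The condition says exactly that the
ranked offspring frequencies converge in law when two sampled genes are
conditioned to have the same parent. Under this conditioning all merger rates,
including the Kingman part, follow from one inequality for an urn. An
elementary coupling then gives both finite-dimensional and path-space
convergence. The proof uses neither the haploid limit theory nor M\"ohle's lemma
on two time scales.
\end{abstract}
\maketitle

\section{Introduction and main results}

The genealogy of a sample from a large haploid population with exchangeable
reproduction is described by a coalescent with simultaneous multiple mergers
\cite{MS01,Sag03,Sch00}. Birkner, Liu and Sturm \cite{BLS} proved the
corresponding theorem for diploid populations, where each individual has two
parents and receives one gene from each. The aim of this note is to derive
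their theorem directly from the definition of the model. We largely keep their
notation.

Each generation consists of $N$ individuals, labelled by
$[N]=\{1,\dots,N\}$, and generations $m=0,1,2,\dots$ are counted into the past.
One round of reproduction is governed by a symmetric random array
$V=(V_{i,j})_{i,j\in[N]}$ of non-negative integers, where $V_{i,j}$ counts the
joint children of $i$ and $j$. It satisfies
\[
V_{i,i}=0,\qquad \sum_{i<j}V_{i,j}=N,\qquad
(V_{\sigma(i),\sigma(j)})\overset{d}{=}(V_{i,j})
\quad\text{for all permutations $\sigma$ of $[N]$}.
\]
Given $V$, the children are allotted to the couples uniformly at random, and the
two genes of each child are matched with its two parents in uniformly random
order. The individual matched with a gene is called the \emph{parent} of that
gene. For each gene, an independent fair coin decides which of its parent's two
genes it copies. Different rounds of reproduction are i.i.d.

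Individual $i$ is the parent of $V_i:=\sum_jV_{i,j}$ genes, and
$\sum_iV_i=2N$. With $(v)_k=v(v-1)\cdots(v-k+1)$, put
\[
c_N:=\frac{\EE[(V_1)_2]}{8(N-1)}.
\]
This is the probability that two genes in different individuals are copies of
the same parental gene, see Section~\ref{sec:pair}. Limits are taken as
$N\to\infty$ unless we say otherwise.

Fix a sample size $n$. Let $\cE_n$ be the set of partitions of $[n]$, and let
$\cS_n\supset\cE_n$ be the set of partitions of $[n]$ in which some (possibly
no) disjoint pairs of blocks are marked. The \emph{complete dispersion}
$\cd:\cS_n\to\cE_n$ erases the marks. The \emph{ancestral process}
$(\xi^{n,N}(m))_{m\ge0}$ is the following Markov chain on $\cS_n$: sampled genes
are in the same block of $\xi^{n,N}(m)$ if they descend from the same gene of
generation $m$, and two blocks form a marked pair if their ancestral genes lie
in the same individual.

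Let $\Delta=\{x=(x_1,x_2,\dots):x_1\ge x_2\ge\dots\ge0,\ |x|:=\sum_ix_i\le1\}$,
which is compact and metrisable in the product topology, and let
$\zero=(0,0,\dots)$. Since $x_i\le1/i$ on $\Delta$, the function
$(x,x):=\sum_ix_i^2$ is continuous. For the same reason, so is
\[
m_k(x):=\sum_{i_1,\dots,i_j\text{ distinct}}x_{i_1}^{k_1}\cdots x_{i_j}^{k_j}
\]
for each $k=(k_1,\dots,k_j)$ with $j\ge1$ and $k_1,\dots,k_j\ge2$. The letter
$k$ always denotes such a tuple, and $|k|=k_1+\dots+k_j$. Rank the $V_i$ as
$V_{(1)}\ge\dots\ge V_{(N)}$ and let $\Phi_N$ be the law of
\[
X:=\Big(\frac{V_{(1)}}{2N},\dots,\frac{V_{(N)}}{2N},0,0,\dots\Big)\in\Delta .
\]
The hypothesis of \cite{BLS} comes in two forms. The first is that, for some
probability measure $\Xi'$ on $\Delta$,
\begin{equation}\label{eq:vague}
\frac{\Phi_N(dx)}{2c_N}\longrightarrow\frac{\Xi'(dx)}{(x,x)}
\quad\text{vaguely on }\Delta\setminus\{\zero\}.
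\end{equation}
The second is that
\begin{equation}\label{eq:mom}
\phi_j(k):=\lim_{N\to\infty}
\frac{\EE[(V_1)_{k_1}\cdots(V_j)_{k_j}]}{c_N\,N^{|k|-j}\,2^{|k|}}
\quad\text{exists for every }k=(k_1,\dots,k_j).
\end{equation}
In that case $\Xi'$ denotes the probability measure on $\Delta$ with
\begin{equation}\label{eq:rel}
\phi_j(k)=2\,\Xi'(\{\zero\})\ind_{\{k=(2)\}}
+2\int_{\Delta\setminus\{\zero\}}\frac{m_k(x)}{(x,x)}\,\Xi'(dx)
\quad\text{for every }k.
\end{equation}
We prove its existence and uniqueness in Lemma~\ref{lem:mom}.

The limit process is built from Kingman's paintbox \cite{Kin78}. For
$y\in\Delta$, give each element of $[b]$ independently the colour $i$ with
probability $y_i$, and leave it uncoloured with probability $1-|y|$. The
\emph{$y$-paintbox} is the partition into colour classes, with the uncoloured
elements as singletons. If $\pi\in\cE_b$ has $j\ge1$ blocks of sizes
$k_1,\dots,k_j\ge2$ and $s$ singletons, the $y$-paintbox equals $\pi$ with
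probability
\[
p_\pi(y)=\sum_{\ell=0}^s\binom s\ell(1-|y|)^{s-\ell}
\sum_{i_1,\dots,i_{j+\ell}\text{ distinct}}
y_{i_1}^{k_1}\cdots y_{i_j}^{k_j}\,y_{i_{j+1}}\cdots y_{i_{j+\ell}} .
\]
Call $\pi$ \emph{binary} if $j=1$ and $k_1=2$. For a probability measure $\Xi$
on $\Delta$, the \emph{$n$-$\Xi$-coalescent} \cite{Sch00} is the continuous-time
Markov chain on $\cE_n$ which, when it has $b$ blocks, merges them according to
each such $\pi$ at rate
\begin{equation}\label{eq:rate}
\lambda_\pi=\int_\Delta h_\pi\,d\Xi,\qquad\text{where}\quad
h_\pi(y):=\begin{cases}
p_\pi(y)/(y,y),& y\ne\zero,\\
\ind_{\{\pi\text{ binary}\}},& y=\zero.
\end{cases}
\end{equation}

The following two statements are Theorem~1.1 and Corollary~1.2 of \cite{BLS}.

\begin{theorem}\label{thm:main}
Suppose that $c_N\to0$, that \eqref{eq:vague} or \eqref{eq:mom} holds, and that
$\xi^{n,N}(0)=\xi_0\in\cS_n$ for all $N$. Put
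\[
\Xi:=\Xi'\circ\varphi^{-1},\qquad
\varphi(x):=(x_1/2,x_1/2,x_2/2,x_2/2,\dots),
\]
and let $\xi^n$ be the $n$-$\Xi$-coalescent started in $\cd(\xi_0)$. Then the
finite-dimensional distributions of
$(\xi^{n,N}(\lfloor t/c_N\rfloor))_{t>0}$ converge to those of
$(\xi^n(t))_{t>0}$. If $\xi_0\in\cE_n$, the time $t=0$ may be included.
\end{theorem}

The proviso about $t=0$ is implicit in \cite{BLS}. It cannot be avoided, since
at that time the two processes equal $\xi_0$ and $\cd(\xi_0)$. It disappears
once the marks are erased.

\begin{corollary}\label{cor:path}
In the setting of Theorem~\ref{thm:main},
$\big(\cd(\xi^{n,N}(\lfloor t/c_N\rfloor))\big)_{t\ge0}$ converges weakly to
$\xi^n$ in the Skorohod space $D([0,\infty),\cE_n)$.
\end{corollary}

Section~\ref{sec:disc} compares our argument with earlier work.
Section~\ref{sec:proofs} proves both results under \eqref{eq:vague}, and
Appendix~\ref{app} shows by the same method that \eqref{eq:mom} is equivalent
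to \eqref{eq:vague}.

\subsection{Discussion}\label{sec:disc}

For haploid models, Kingman's limit theorem \cite{Kin82} was extended to a full
classification by M\"ohle and Sagitov \cite{MS01}, under a moment condition like
\eqref{eq:mom}. Schweinsberg \cite{Sch00} parametrised the limits by measures on
$\Delta$, and Sagitov \cite{Sag03} found the criterion corresponding to
\eqref{eq:vague}. Particular diploid models were treated by M\"ohle
\cite{Moh98}, M\"ohle and Sagitov \cite{MS03} and Birkner, Blath and Eldon
\cite{BBE}. We take from these papers the idea that genes in one individual
disperse much faster than lineages merge.

The proof in \cite{BLS} thins the array $V$ binomially and compares the mixed
factorial moments of the thinned and the original offspring numbers. It then
sums over all groupings of ancestral genes into individuals, includes
singletons by induction, and applies the matrix lemma of \cite{Moh98}. For the
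equivalence of \eqref{eq:vague} and \eqref{eq:mom} and for the representation
\eqref{eq:rel} it relies on \cite{MS01,Sag03,Sch00}.

More recent work conditions on the pedigree. Alberti, Birkner, Fan and Wakeley
\cite{ABFW} do so in the present model. They approximate the effect of a
generation with very large families by a paintbox merger, and this is the
closest precedent for the case $x\ne\zero$ in our Lemma~\ref{lem:rates}. Newman
\cite{New} treats structured populations and obtains an averaged limit, of the
type of Corollary~\ref{cor:path}, from a conditional limit theorem. Both papers
couple several genealogies on a common pedigree, and their conditional results
go beyond what we prove here.

We add three remarks on the present proof.
\begin{enumerate}[1.]
\item Replacing the urn by a paintbox produces an error of order $1/N$, which is
too large when $c_N$ is itself of order $1/N$. Siri-J\'egousse and Wences
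\cite{SW} point out this obstacle for haploid models. We therefore divide the
probability of a merger, given $X$, by the probability that two genes have the
same parent, given $X$. The ratio is bounded and converges at every point of
$\Delta$, including $\zero$. Bounded convergence then gives the rates, with no
need to estimate errors against $c_N$ or to separate generations with large and
small families.

\item Conditioning on the merger of a pair is an old idea. It underlies the
interpretation of the measures $\Lambda$ and $\Xi$ for the limit processes in
\cite{Pit,Sch00}, and a related size-biasing of offspring numbers appears in
\cite{MS01}. We apply it, at finite $N$, to the whole vector $X$. The truncation
in Lemma~\ref{lem:rates} is the usual argument for continuity of the paintbox
(see \cite{Kin78,Ber}), and the density of the algebra of power sums, used in
the appendix, is familiar from \cite{EK81}.

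\item We use no limit theorem from coalescent theory. The general tools needed
are Skorohod's representation theorem and, in the appendix only, the
Stone--Weierstrass theorem and the weak compactness of the set of probability
measures on a compact metric space.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{The pair coalescence probability}\label{sec:pair}

Consider $b\ge2$ genes in $b$ different individuals of one generation, with
$N\ge2b$. Rank the individuals of the preceding generation by decreasing $V_i$,
breaking ties by label. Let $I_r$ be the rank of the parent of the $r$-th gene
and let $B_r\in\{0,1\}$ be the coin of that gene. The coins are independent of
each other and of $(V,I_1,\dots,I_b)$.

Given $V$, the $I_r$ can be generated from an urn containing the $2N$ genes of
the $N$ children: draw a gene uniformly, note the rank of its parent, remove
both genes of that child, and repeat. At the $r$-th draw the urn holds
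$2N-2(r-1)$ genes, of which between $V_{(i)}-(r-1)$ and $V_{(i)}$ have the parent
of rank $i$. Hence, for $x$ in the finite support $D_N$ of $\Phi_N$,
\begin{equation}\label{eq:urn}
x_i-\frac b{2N}\;\le\;\PP(I_r=i\mid X=x,\,I_1,\dots,I_{r-1})
\;\le\;\frac{N}{N-b}\,x_i\;\le\;2x_i .
\end{equation}
Let $H:=\{I_1=I_2\}$. Genes with the same parent lie in different children, so
\[
\PP(H\mid V)=\frac{\sum_i(V_i)_2}{2N(2N-2)}=s_N(X),\qquad\text{where}\quad
s_N(x):=\frac{N(x,x)-1/2}{N-1}.
\]
Note that $s_N(x)\to(x,x)$ uniformly on $\Delta$, and that $s_N>0$ on $D_N$
because $(x,x)\ge1/N$ there. Taking expectations gives
\begin{equation}\label{eq:H}
\PP(H)=2c_N,\qquad \PP(H,\,B_1=B_2)=c_N .
\end{equation}
Our main object is the probability measure
\[
\Xi'_N(dx):=\PP(X\in dx\mid H)=\frac{s_N(x)\,\Phi_N(dx)}{2c_N}.
\]

\begin{lemma}\label{lem:weak}
Condition \eqref{eq:vague} holds if and only if $\Xi'_N\to\Xi'$ weakly on
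$\Delta$.
\end{lemma}

\begin{proof}
On a compact subset of $\Delta\setminus\{\zero\}$ the continuous function
$(x,x)$ is bounded away from $0$, so $s_N(x)/(x,x)\to1$ uniformly there. Thus
\eqref{eq:vague} is equivalent to $\int f\,d\Xi'_N\to\int f\,d\Xi'$ for all
continuous $f$ with compact support in $\Delta\setminus\{\zero\}$. These
functions and the constants span a dense subspace of $C(\Delta)$, and $\Xi'_N$
and $\Xi'$ have mass one.
\end{proof}

We use weak convergence in the following way. Let $f_N:D_N\to\mathbb R$ be
uniformly bounded and let $f:\Delta\to\mathbb R$ be measurable. Suppose that
$f_N(x^N)\to f(x)$ whenever $x^N\in D_N$ and $x^N\to x$. Then
\begin{equation}\label{eq:bdd}
\Xi'_N\to\Xi'\text{ weakly}\quad\Longrightarrow\quad
\int f_N\,d\Xi'_N\to\int f\,d\Xi' .
\end{equation}
Indeed, by Skorohod's representation theorem there are random variables with
laws $\Xi'_N$ which converge almost surely to one with law $\Xi'$, and bounded
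convergence applies.

\subsection{Transition probabilities}

Let $\Pi_N$ be the partition of $[b]$ in which $r$ and $r'$ share a block when
$(I_r,B_r)=(I_{r'},B_{r'})$, that is, when the two genes copy the same parental
gene.

\begin{lemma}\label{lem:rates}
Suppose that $\Xi'_N\to\Xi'$ weakly and put $\Xi=\Xi'\circ\varphi^{-1}$. Then
$\PP(\Pi_N=\pi)/c_N\to\lambda_\pi$ for every $\pi\in\cE_b$ other than the
partition into singletons.
\end{lemma}

\begin{proof}
After relabelling the genes we may assume that $1$ and $2$ share a block of
$\pi$. Then $\{\Pi_N=\pi\}\subset H$, so by \eqref{eq:H}
\[
\frac{\PP(\Pi_N=\pi)}{c_N}=2\,\PP(\Pi_N=\pi\mid H)=\int f_N\,d\Xi'_N,
\qquad f_N(x):=2\,\PP(\Pi_N=\pi\mid H,\,X=x).
\]
By \eqref{eq:rate}, $\lambda_\pi=\int h_\pi\circ\varphi\,d\Xi'$. In view of
\eqref{eq:bdd} it is therefore enough to show that
$f_N(x^N)\to h_\pi(\varphi(x))$ whenever $x^N\in D_N$ and $x^N\to x$. Write
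$\PP_N:=\PP(\,\cdot\mid X=x^N)$.

\smallskip
\emph{The case $x=\zero$.} The event $H$ depends only on $I_1$ and $I_2$. So
\eqref{eq:urn} gives
\[
\PP_N(I_r=I_{r'}\mid H)\le2x_1^N\longrightarrow0
\qquad\text{for } r'<r,\ r\ge3 .
\]
If $H$ occurs and none of these other coincidences does, then $3,\dots,b$ are
singletons of $\Pi_N$, and $\{1,2\}$ is a block exactly when $B_1=B_2$. The coins
agree with probability $1/2$, so
$f_N(x^N)\to\ind_{\{\pi\text{ binary}\}}=h_\pi(\varphi(\zero))$.

\smallskip
\emph{The case $x\ne\zero$.} Fix an integer $K\ge1$. Give $r$ the colour
$(I_r,B_r)$ if $I_r\le K$, and leave it uncoloured otherwise. By \eqref{eq:urn},
these $b$ outcomes converge in law under $\PP_N$ to independent ones, in which
each of the colours $(i,0)$ and $(i,1)$, $i\le K$, has probability $x_i/2$. The
partition that they define thus converges in law to the $\varphi(x)$-paintbox
with all but the first $2K$ colours erased.

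This partition differs from $\Pi_N$ only if $I_r=I_{r'}>K$ for some $r'<r$. By
\eqref{eq:urn} that has probability at most $\binom b2\,2x^N_{K+1}\le b^2/K$.
Likewise, erasing the colours changes the $\varphi(x)$-paintbox with probability
at most $\binom b2x_{K+1}\le b^2/K$. Letting $N\to\infty$ and then $K\to\infty$,
we obtain $\PP_N(\Pi_N=\pi)\to p_\pi(\varphi(x))$. Since
$s_N(x^N)\to(x,x)=2(\varphi(x),\varphi(x))>0$, it follows that
\[
f_N(x^N)=\frac{2\,\PP_N(\Pi_N=\pi)}{s_N(x^N)}\longrightarrow
\frac{p_\pi(\varphi(x))}{(\varphi(x),\varphi(x))}=h_\pi(\varphi(x)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:path}}

We have $\Xi'_N\to\Xi'$ weakly, by Lemma~\ref{lem:weak} under \eqref{eq:vague}
and by Lemma~\ref{lem:mom} under \eqref{eq:mom}. Abbreviate
$\xi(m)=\xi^{n,N}(m)$. Let $Y$ be the Markov chain on $\cE_n$ with
$Y(0)=\cd(\xi_0)$ and transition matrix
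\[
P_N(\eta,\eta'):=\PP\big(\cd(\xi(1))=\eta'\mid\xi(0)=\eta\big),
\qquad\eta,\eta'\in\cE_n .
\]
In a state with $b\ge2$ blocks, $Y$ merges the blocks according to $\Pi_N$. By
Lemma~\ref{lem:rates}, its holding time there is geometric with parameter
$c_N(\lambda+o(1))$, where $\lambda=\sum_\pi\lambda_\pi$ is the total jump rate
of $\xi^n$ in that state ($\lambda\ge1$ by \eqref{eq:H}). The jump is independent
of the holding time, and is given by $\pi$ with probability tending to
$\lambda_\pi/\lambda$. The chain is absorbed after at most $n-1$ jumps. As
$c_N\to0$, the states visited and the holding times multiplied by $c_N$ converge
jointly in law to those of $\xi^n$. The limiting holding times are positive, so
\begin{equation}\label{eq:Y}
\big(Y(\lfloor t/c_N\rfloor)\big)_{t\ge0}\longrightarrow\xi^n
\quad\text{weakly in }D([0,\infty),\cE_n).
\end{equation}

It remains to compare $\xi$ with $Y$. Two genes in the same individual never
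have the same parent, and two genes in different individuals do so with
probability $2c_N$. If the ancestral genes in generation $m$ all have different
parents, then $\xi(m+1)=\cd(\xi(m))$. Hence, with $\varepsilon_N:=n^2c_N$,
\begin{equation}\label{eq:step}
\PP\big(\xi(m+1)\ne\cd(\xi(m))\mid\xi(m)=\eta\big)\le\varepsilon_N
\quad\text{for all }\eta\in\cS_n .
\end{equation}
In particular $P_N(\eta,\eta)\ge1-\varepsilon_N$ for $\eta\in\cE_n$, and
\begin{equation}\label{eq:disp}
\PP(\xi(m)\notin\cE_n)\le\varepsilon_N\quad\text{for all }m\ge1 .
\end{equation}

Couple the chains as follows. If $Y(m)=\xi(m)$, put $Y(m+1):=\cd(\xi(m+1))$.
Otherwise draw $Y(m+1)$ from $P_N(Y(m),\cdot)$ using independent randomness. In
both cases $Y(m+1)$ has law $P_N(Y(m),\cdot)$ given the history of both chains up
to time $m$, as required.

Let $\tau$ be the first $m$ with $Y(m)\ne\cd(\xi(m))$. If $\tau=m+1$, then
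$\xi(m)\notin\cE_n$ and at least one of $Y$ and $\cd(\xi)$ changes its state
between times $m$ and $m+1$. Thus \eqref{eq:step} gives
$\PP(\tau=m+1)\le2\varepsilon_N\,\PP(\xi(m)\notin\cE_n)$. Summing over $m$ and
using \eqref{eq:disp} for $m\ge1$, we find for every $T>0$ that
\[
\PP(\tau\le T/c_N)\le2\varepsilon_N+\frac{T}{c_N}\,2\varepsilon_N^2
=2n^2(1+n^2T)\,c_N\longrightarrow0 .
\]
Together with \eqref{eq:Y} this proves Corollary~\ref{cor:path}.

The process $\xi^n$ has no fixed jump times, so the finite-dimensional
distributions of $\cd(\xi(\lfloor\cdot/c_N\rfloor))$ converge as well. For each
$t>0$, \eqref{eq:disp} shows that $\xi(\lfloor t/c_N\rfloor)$ equals its
complete dispersion with probability tending to one. If $\xi_0\in\cE_n$, this
also holds at $t=0$. Theorem~\ref{thm:main} follows. \qed

\appendix
\section{The moment criterion for the total offspring numbers}\label{app}

\begin{lemma}\label{lem:mom}
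Condition \eqref{eq:mom} holds if and only if $\Xi'_N$ converges weakly. The
limit is then the only probability measure $\Xi'$ on $\Delta$ that satisfies
\eqref{eq:rel}.
\end{lemma}

\begin{proof}
Suppose first that $\Xi'_N\to\Xi'$ weakly, possibly only along a subsequence, to
which we then restrict $N$. For $x\in D_N$ put
\[
m_{k,N}(x):=\sum_{i_1,\dots,i_j\text{ distinct}}\
\prod_{r=1}^j\frac{(2Nx_{i_r})_{k_r}}{(2N)^{k_r}} .
\]
By exchangeability, the quotient in \eqref{eq:mom} multiplied by
$(N)_j/N^j=1+o(1)$ equals
\[
\frac{\EE[m_{k,N}(X)]}{c_N}=2\int\frac{m_{k,N}}{s_N}\,d\Xi'_N .
\]
For $k=(2)$ the integrand equals $1-1/N$, in agreement with \eqref{eq:rel}. For
$k\ne(2)$ it lies in $[0,x_1]$. Indeed, $m_{k,N}(x)\le x_1m_{(2),N}(x)$ holds
term by term if $j=1$, and follows from $m_{k,N}\le m_{(2),N}^2$ and
$m_{(2),N}(x)\le(x,x)\le x_1$ if $j\ge2$.

Now let $k\ne(2)$, $x^N\in D_N$ and $x^N\to x$. If $x=\zero$, the integrand at
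$x^N$ tends to $0$ by this bound. If $x\ne\zero$, it tends to $m_k(x)/(x,x)$,
because the terms of $m_{k,N}(x^N)$ converge and are dominated by
$(i_1\cdots i_j)^{-2}$. By \eqref{eq:bdd}, the quotient in \eqref{eq:mom}
converges to the right-hand side of \eqref{eq:rel}.

Conversely, assume \eqref{eq:mom}. By the above, every subsequential weak limit
of $(\Xi'_N)$ satisfies \eqref{eq:rel}. As $\Delta$ is compact, it remains to show
that at most one probability measure $\Xi'$ does so. Let
$\mathcal A\subset C(\Delta)$ be the linear span of the $m_k$. Sorting terms by
which indices coincide shows that $m_km_{k'}$ is a finite sum of functions
$m_{k''}$ with $|k''|=|k|+|k'|$. Hence $\mathcal A$ is an algebra. Moreover, for
$f\in\mathcal A$ the function $(x,x)f(x)=m_{(2)}(x)f(x)$ is a linear combination
of functions $m_k$ with $k\ne(2)$. Since $f(\zero)=0$, the relations
\eqref{eq:rel} determine $\int f\,d\Xi'$.

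Finally, $\mathcal A$ contains the power sums $\sum_ix_i^\ell$, $\ell\ge2$. These
separate the points of $\Delta$: they determine
$x_1=\lim_{\ell\to\infty}(\sum_ix_i^\ell)^{1/\ell}$, then $x_2$ after subtracting
$x_1^\ell$, and so on. By the Stone--Weierstrass theorem, $\mathcal A$ and the
constants span a dense subspace of $C(\Delta)$, so $\Xi'$ is unique.
\end{proof}

\end{document}
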